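\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
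\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}

\title[Large deviations with irregular kernels]{Large deviations for aggregation-diffusion dynamics with irregular kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Brownian particles on the torus with mean-field interaction through an even potential $K$ that is only measurable. The force $\nabla K$ is then a distribution and cannot be removed by a change of measure. We prove the Dawson--G\"artner large deviation principle, with matching upper and lower bounds, whenever $e^{\lambda K}$ is integrable for some $\lambda>0$ and $e^{-\gamma K}$ is integrable for some $\gamma>1/2$. In particular, it holds for every bounded even potential at every temperature. The result is valid for any speed of regularisation of $K$, and also after the regularisation is removed. For nonnegative potentials our condition is the optimal condition on size: every integrable profile that violates it has a rearrangement for which even the law of large numbers fails. The main step extends an absorption argument of Carrillo, Salmaniw and Skrzeczkowski, by which the dissipation of the free energy controls the Fisher information.
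\end{abstract}

\maketitle

\section{Introduction}

Aggregation-diffusion equations describe the typical behaviour of large populations, such as adhering cells \cite{BH}, territorial animals \cite{PL} and soft colloids \cite{Likos}. A finite population also does atypical things: it nucleates a cluster, or switches from one stable pattern to another. The probabilities of such events are exponentially small in the size of the population, and their exponents are the subject of dynamical large deviation theory \cite{BDGJL,DG}.

We consider $N$ particles on $\Td=\Rd/\mathbb{Z}^d$, $d\geq1$, which evolve according to
\begin{equation}\label{eq:particles}
\diff X_i=-\frac1N\sum_{j\neq i}\nabla K(X_i-X_j)\diff t+b(t,X_i,\mu^N_t)\diff t+\sqrt2\diff W_i,\qquad
\mu^N_t=\frac1N\sum_{i=1}^N\delta_{X_i(t)}.
\end{equation}
Here the $W_i$ are independent Brownian motions, $K$ is an even kernel in which the temperature has been absorbed, and $b$ is a continuous drift, which may be zero. The expected limit of $\mu^N$ solves
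\begin{equation}\label{eq:pde}
\partial_t\mu=\nabla\cdot\big(\nabla\mu+\mu\nabla(K*\mu)-\mu\, b(t,x,\mu_t)\big).
\end{equation}
For smooth $K$, the theorem of Dawson and G\"artner \cite{DG} says that $\mu^N$ follows a given path with probability roughly $e^{-N\cJ}$, where $\cJ$ is the least quadratic cost of producing that path.

Our aim is to find out how irregular $K$ may be for this to remain true. The guiding example is the top-hat kernel
\begin{equation}\label{eq:tophat}
K(x)=\beta\,\mathbf{1}_{\{|x|<R\}},\qquad \beta\in\mathbb{R},
\end{equation}
known in soft matter physics as the penetrable sphere potential. Its force is a measure carried by a sphere. We show that no regularity at all is needed: what matters is the exponential integrability of $K$.

We recall the closest results. The classical theory \cite{BDF,DG} treats continuous drifts. Hoeksema, Holding, Maurelli and Tse \cite{HHMT} reach forces in $L^p$ with $p>d$, $p\geq2$, at the level of measures on path space. Their proof compares the system with independent particles. They point out that this cannot work once the two laws are not comparable by a change of measure, and they leave such systems, the Keller--Segel model among them, as an open problem. Beyond their class, results are available for particular kernels with one singular point. Fontbona \cite{Fontbona} treats logarithmic repulsion on the line, and Chen and Ge \cite{ChenGe} the Biot--Savart kernel. Hess-Childs \cite{HC} treats the repulsive logarithm for $d\geq3$, and obtains an upper bound and a partial lower bound for sub-Coulomb Riesz kernels. The recent papers \cite{Ji,JSW} concern a related continuum model, the regularised Dean--Kawasaki equation with planar Coulomb forces. In all these works the force is a function, so none of them applies to \eqref{eq:tophat}. The mean-field limits of \cite{BJW,JW} also require information on the derivatives of $K$. In contrast, large deviations of the \emph{equilibrium} measure are known under integrability conditions, without derivatives \cite{Berman,LiuWu}.

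Our starting point is the work of Carrillo, Salmaniw and Skrzeczkowski \cite{CSS} on the well-posedness of \eqref{eq:pde} with $b=0$. They write $\nabla(K*\mu)=K*\nabla\mu$. For bounded symmetric kernels of bounded variation, they use the entropy bound to absorb this term, and so recover the Fisher information from the dissipation of the free energy. We use this idea on all paths of finite cost. It identifies the force in the upper bound, and it makes smooth paths dense in the lower bound.

Let us comment on the sharpness of the result. A nonnegative potential without exponential moments can contain walls which remain impenetrable after multiplication by $1/N$. We show that such walls invalidate the mean-field description, although $K$ may lie in every $L^p$ with $p<\infty$. Our condition on the attractive part of $K$ reduces, for logarithmic kernels, to the usual threshold of stability. Both conditions involve only the size of $K$. Thus they do not cover Riesz kernels, whose analysis relies on their special form. We also restrict ourselves to the torus, to random initial data and to the flow of empirical measures.

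The paper is organised as follows. Section \ref{sec:main} contains the hypotheses and the results. In Section \ref{sec:pde} we study the controlled version of \eqref{eq:pde}. In Section \ref{sec:particles} we treat the particle system and prove the large deviation principle. Section \ref{sec:walls} gives the counterexample and some open questions. Appendix \ref{app:gibbs} deals with equilibrium initial data.

\section{Main Results}\label{sec:main}

\subsection{Hypotheses}

Fix $T>0$ and put $Q_T=(0,T)\times\Td$. Let $\cP$ be the set of probability measures on $\Td$ with the $1$-Wasserstein distance, and let $\cC=C([0,T];\cP)$ carry the uniform distance. Open balls in either space are denoted by $B_r$. We identify measures with their densities, and write
\[
H(\rho)=\int\rho\log\rho,\qquad H(\rho|\sigma)=\int\rho\log\frac\rho\sigma,\qquad I(\rho)=4\int|\nabla\sqrt\rho|^2
\]
for the entropy, the relative entropy and the Fisher information. They equal $+\infty$ when these expressions are not defined. For $0<\eps\leq1$, we set $g^\eps=\eta_\eps*g$, where $\eta_\eps$ is the centred Gaussian density on $\Rd$ with covariance $\eps^2\,\mathrm{Id}$.

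Throughout, $K$ is even and measurable, and $b:[0,T]\times\Td\times\cP\to\Rd$ is continuous. To give a meaning to \eqref{eq:particles}, we first replace $K$ by a smooth kernel $K_N$. The system then has a weak solution, unique in law, by Girsanov's theorem. We denote its law by $\PP_N$ and its initial density on $(\Td)^N$ by $f_N$. Our hypotheses are the following.
\begin{enumerate}[label=\textbf{H\arabic*},leftmargin=*]
\item\label{h1} $\int e^{\lambda K}<\infty$ for some $\lambda>0$;
\item\label{h2} $\int e^{-\gamma K}<\infty$ for some $\gamma>1/2$;
\item\label{h3} the $K_N$ are smooth and even, $K_N\to K$ in $L^1$, and $\sup_N\int(e^{\lambda K_N}+e^{-\gamma K_N})<\infty$;
\item\label{h4} (a) $\norm{f_N}_{L^q}\leq e^{CN}$ for some $q>1$ and $C>0$; (b) $\mu^N_0$ satisfies a large deviation principle in $\cP$ with speed $N$ and rate function $\cJ_0$; (c) $\limsup_{\eps\to0}\cJ_0(\rho^\eps)\leq\cJ_0(\rho)$ for all $\rho\in\cP$.
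\end{enumerate}

\underline{Hypotheses \ref{h1}--\ref{h2}} hold for every bounded kernel, and \ref{h2} is automatic if $K\geq0$. They also allow logarithmic singularities, which may lie on a dense set. If $K(x)-\beta\log|x|$ is bounded, with $|x|$ the distance to the origin, they hold exactly when $\beta<2d$. For $\beta>2d$ the free energy \eqref{eq:F} below is unbounded below, as one sees on uniform densities of small balls. In this sense the constant $1/2$ is the threshold of stability. For the planar Keller--Segel kernel, $\beta=\chi/2\pi$, and the condition reads $\chi<8\pi$.

\underline{Hypothesis \ref{h3}} holds, by Jensen's inequality, for $K_N=K^{\eps_N}$ and \emph{any} sequence $\eps_N\to0$.

\underline{Hypothesis \ref{h4}} holds in the following two standard cases.
\begin{enumerate}[label=(\roman*)]
\item The particles are initially independent with a common density $f$ such that $\log f\in L^\infty$. Then $\cJ_0=H(\cdot|f)$ by Sanov's theorem, and (c) follows from $H(\rho^\eps)\leq H(\rho)$.
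\item The initial law is the Gibbs measure of the kernel $K_N$; see Appendix \ref{app:gibbs}.
\end{enumerate}

\subsection{Statement of Main Results}

Let
\[
\cX=\Big\{\mu\in\cC:\ \sup_{t\in[0,T]}H(\mu_t)<\infty,\ \int_0^TI(\mu_t)\diff t<\infty\Big\}.
\]
We will see that $K*\nabla\mu\in L^2(Q_T,\mu)$ for $\mu\in\cX$. For such paths we consider the controlled equation
\begin{equation}\label{eq:control}
\partial_t\mu=\nabla\cdot\big(\nabla\mu+\mu\,K*\nabla\mu-\mu v\big),\qquad v\in L^2(Q_T,\mu),
\end{equation}
and define
\[
\cA(\mu)=\frac14\inf\Big\{\iint_{Q_T}|v-b(t,x,\mu_t)|^2\mu:\ \eqref{eq:control}\text{ holds}\Big\}.
\]
We set $\cA=+\infty$ outside $\cX$, and $\cJ(\mu)=\cJ_0(\mu_0)+\cA(\mu)$.

\begin{theorem}[Large deviation principle]\label{thm:ldp}
Assume \ref{h1}--\ref{h4}. Then $\cJ$ has compact sublevel sets in $\cC$, and for every Borel set $A\subset\cC$,
\[
-\inf_{A^\circ}\cJ\leq\liminf_{N\to\infty}\frac1N\log\PP_N(\mu^N\in A)\leq\limsup_{N\to\infty}\frac1N\log\PP_N(\mu^N\in A)\leq-\inf_{\overline A}\cJ .
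\]
\end{theorem}

Let $P_N^\eps$ be the law of $\mu^N$ in $\cC$ when the $N$ particles interact through $K^\eps$.

\begin{theorem}[Removal of the regularisation]\label{thm:nocutoff}
Assume \ref{h1}--\ref{h2}, and take initial data as in \textup{(i)} or \textup{(ii)}. For each $N$, the family $\{P_N^\eps\}_\eps$ is tight. If $P_N$ is any limit point as $\eps\to0$, then $\{P_N\}_N$ satisfies the large deviation principle with the same rate function $\cJ$.
\end{theorem}

The class $\cX$ is dictated by the gradient flow structure. If $H(\rho)<\infty$, then $K*\rho$ is bounded, and we may define the free energy and its dissipation by
\begin{equation}\label{eq:F}
\cF(\rho)=H(\rho)+\frac12\int\rho\,K*\rho,\qquad
\cD(\rho)=4\int e^{-K*\rho}\Big|\nabla\sqrt{\rho\, e^{K*\rho}}\Big|^2\in[0,\infty].
\end{equation}
The definition of $\cD$ does not require $\rho$ to be differentiable. Let $\cM(\mu)$ be the infimum of $\iint|j|^2/\mu$ over all $j$ with $\partial_t\mu+\nabla\cdot j=0$.

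\begin{theorem}[Gradient flow form of the rate function]\label{thm:edi}
Assume \ref{h1}--\ref{h2} and $b=0$. For every $\mu\in\cC$ with bounded entropy, we have the following identity in $[0,\infty]$:
\[
\cA(\mu)=\frac12\big(\cF(\mu_T)-\cF(\mu_0)\big)+\frac14\cM(\mu)+\frac14\int_0^T\cD(\mu_t)\diff t .
\]
\end{theorem}

For regular kernels this form goes back to \cite{DG}; see also \cite{Fathi}.

\begin{theorem}[Optimality of exponential integrability]\label{thm:walls}
Let $b=0$, and let $\omega:(0,1)\to[0,\infty)$ be nonincreasing and integrable, with $\int_0^1e^{\lambda\omega}=\infty$ for every $\lambda>0$. Then there are an even kernel $K$ equimeasurable with $\omega$, a smooth positive solution $\rho$ of \eqref{eq:pde}, and an open set $O\subset\cC$ containing $\rho$, with the following property. If the particles are initially independent with density $\rho_0$, then
\[
\lim_{\eps\to0}P_N^\eps(O)=0\qquad\text{for all sufficiently large }N.
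\]
\end{theorem}

In this example $\rho$ has zero cost, while $P_N^{\eps_N}(O)\leq e^{-N^2}$ if $\eps_N\to0$ fast enough. Together with Theorem \ref{thm:ldp}, this gives an exact criterion. The principle holds for all even kernels equimeasurable with a given nonnegative integrable profile, and for all speeds of mollification, if and only if the profile has a finite exponential moment.

\begin{remark}
Since $\min\cJ=0$, Theorem \ref{thm:ldp} also shows that \eqref{eq:pde} has a global solution in $\cX$ for every initial density as in \textup{(i)}, and that $\mu^N$ concentrates exponentially fast on the set of these solutions.
\end{remark}

We now outline the proofs. Formally, $\cD(\rho)$ is the squared $L^2$ norm of
\[
2\nabla\sqrt\rho+\sqrt\rho\,K*\nabla\rho .
\]
In \cite{CSS} the second term is absorbed by separating small and large values of $\rho$. We split the kernel instead, as $K=K^\delta+R_\delta$. The contribution of $R_\delta$ has norm at most $\norm{|R_\delta|*\rho}_\infty\sqrt{I(\rho)}$. Under \ref{h1}--\ref{h2} the first factor need not be small on a whole sublevel set of the entropy. It is small on small balls of relative entropy, but we do not know in advance that a path stays in such a ball. We therefore perform the absorption at every mollification scale, where the entropy is continuous in time, and conclude by a continuity argument.

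For the particles we follow the scheme of Kipnis, Olla and Varadhan \cite{KOV}, with an energy estimate in the spirit of \cite{QRV}. The basic tool is the time reversal argument of Lyons and Zheng \cite{LZ}. We apply it to vector fields weighted by the exponential of the potential felt by each particle, so that the derivatives of $K_N$ cancel. This weight is the analogue of the scale function of a one-dimensional diffusion with distributional drift \cite{FRW}. It lets us write the rough part of the force as a weighted divergence plus a small error, much as in Varadhan's nongradient method \cite{Varadhan}.

\section{The Controlled Equation}\label{sec:pde}

In this section we assume \ref{h1}--\ref{h2}.

\subsection{Preliminaries}

For $\phi\in C^\infty([0,T]\times\Td)$ and $\mu\in\cC$, put
\[
\ell_\phi(\mu)=\pair{\mu_T}{\phi_T}-\pair{\mu_0}{\phi_0}-\int_0^T\pair{\mu_t}{\partial_t\phi}\diff t .
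\]

\begin{definition}[flux and solution]
Let $\mu\in\cC$ be a path of densities. A vector field $j$ on $Q_T$ is a \textup{flux} of $\mu$ if $\iint|j|^2/\mu<\infty$ and $\ell_\phi(\mu)=\iint j\cdot\nabla\phi$ for all $\phi$. Here $j$ is required to vanish where $\mu$ does, and the quotient is zero there. A path $\mu\in\cX$ \textup{solves} \eqref{eq:control} if $\mu v-\nabla\mu-\mu K*\nabla\mu$ is a flux of $\mu$.
\end{definition}

By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:convex}
|j^\eps|^2/\rho^\eps\leq(|j|^2/\rho)^\eps,\qquad\text{and hence}\qquad I(\rho^\eps)\leq I(\rho).
\end{equation}
We fix the notation
\[
\alpha=\tfrac14\min\{\lambda,\gamma\},\qquad R_\delta=K-K^\delta,\qquad m(\delta)=\int\big(e^{\alpha|R_\delta|}-1\big).
\]
The integrals $\int e^{2\alpha|R_\delta|}$ are bounded, by the inequalities of Jensen and Cauchy--Schwarz. Since $R_\delta\to0$ in $L^1$, Vitali's theorem gives $m(\delta)\to0$ as $\delta\to0$.

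\begin{lemma}[Size of the potential]\label{lem:size}
For $\rho\in\cP$ and any smooth positive probability density $\sigma$,
\begin{align}
\alpha\norm{|R_\delta|*\rho}_\infty&\leq H(\rho|\sigma)+m(\delta)\norm{\sigma}_\infty,\label{eq:small}\\
\norm{|K|*\rho}_\infty+\norm{|R_\delta|*\rho}_\infty&\leq C(1+H(\rho)),\label{eq:bounded}
\end{align}
with $C$ independent of $\delta$. If $H(\rho)<\infty$, then $\inf_\sigma H(\rho|\sigma)=0$, and
\begin{equation}\label{eq:tozero}
\norm{|R_\delta|*\rho}_\infty\to0\qquad\text{as }\delta\to0.
\end{equation}
\end{lemma}

\begin{proof}
The entropy inequality gives $\int g\rho\leq H(\rho|\sigma)+\int(e^g-1)\sigma$. Taking $g=\alpha|R_\delta(x-\cdot)|$ yields \eqref{eq:small}. Taking $\sigma=1$, and also $g=\alpha|K(x-\cdot)|$, yields \eqref{eq:bounded}. Finally, $H(\rho)$ is the supremum of $\int\rho\log\sigma$ over smooth positive probability densities. This proves the claim on the infimum, and \eqref{eq:tozero} follows from \eqref{eq:small}.
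\end{proof}

\begin{lemma}[Weighted convolution estimate]\label{lem:schur}
Let $k\in L^1$ be even, $\rho_1,\rho_2\in\cP$ be densities, and $g\in L^2$. Then
\begin{equation}\label{eq:schur}
\norm{\sqrt{\rho_1}\,k*(\sqrt{\rho_2}\,g)}_2^2\leq\norm{|k|*\rho_1}_\infty\norm{|k|*\rho_2}_\infty\norm{g}_2^2 .
\end{equation}
In particular,
\begin{equation}\label{eq:force}
\norm{\sqrt\rho\,k*\nabla\rho}_2\leq\norm{|k|*\rho}_\infty\sqrt{I(\rho)} .
\end{equation}
\end{lemma}

\begin{proof}
This is the Schur test. Multiply $|k*(\sqrt{\rho_2}g)|^2\leq(|k|*\rho_2)(|k|*|g|^2)$ by $\rho_1$ and integrate. For \eqref{eq:force}, take $g=2\nabla\sqrt\rho$.
\end{proof}

By \eqref{eq:bounded} and \eqref{eq:force}, $K*\nabla\mu\in L^2(Q_T,\mu)$ for $\mu\in\cX$, as announced.

\subsection{Apriori estimates}

The next two lemmas recover the Fisher information from the dissipation, first at a fixed time and scale, and then along a path.

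\begin{lemma}[Absorption at a fixed scale]\label{lem:absorb}
For every $L>0$ there are $c,C>0$, depending only on $L$, $K$ and $d$, with the following property. If $H(\rho)\leq L$ and $\norm{|R_\delta|*\rho^\eps}_\infty\leq c$, then
\[
I(\rho^\eps)\leq C\big(\cD(\rho)+\|\nabla K^\delta\|_\infty^2\big).
\]
\end{lemma}

\begin{lemma}[The dissipation controls the Fisher information]\label{lem:fisher}
Suppose that $\mu\in\cC$ has bounded entropy, has a flux, and satisfies $\int_0^T\cD(\mu_t)\diff t<\infty$. Then $\mu\in\cX$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:absorb}]
Let $B^2=\cD(\rho)+\|\nabla K^\delta\|_\infty^2$, which we may assume finite. Put $V=K*\rho$, $g=\sqrt\rho$ and $h=g\,e^{V/2}$. By \eqref{eq:bounded}, $|V|\leq C$, so $\norm{\nabla h}_2\leq CB$. For $z\in\Rd$ let $D_zg=g(\cdot+z)-g$. Then
\[
D_zg=e^{-V(\cdot+z)/2}D_zh+(h-h^\eps)D_ze^{-V/2}+h^\eps D_ze^{-V/2}.
\]
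We have $\norm{D_zh}_2\leq C|z|B$ and $\norm{h-h^\eps}_2\leq C\eps B$. Moreover $(h^\eps)^2\leq(h^2)^\eps\leq C\rho^\eps$ and $|D_ze^{-V/2}|\leq C\min\{1,|D_zV|\}$. Hence
\begin{equation}\label{eq:abs1}
\norm{D_zg}_2\leq C(|z|+\eps)B+C\norm{\sqrt{\rho^\eps}\,D_zV}_2 .
\end{equation}
We move the difference onto the density in the rough part of the kernel:
\[
D_zV=D_z(K^\delta*\rho)+R_\delta*\big((g+g(\cdot+z))D_zg\big).
\]
The first term is bounded by $|z|B$. To the second we apply \eqref{eq:schur} with $\rho_1=\rho^\eps$, and with $\rho_2=\rho$ and $\rho_2=\rho(\cdot+z)$. Using \eqref{eq:bounded} for $\rho_2$, we find
\[
\norm{\sqrt{\rho^\eps}\,D_zV}_2\leq|z|B+C\sqrt c\,\norm{D_zg}_2 .
\]
Since $\norm{D_zg}_2\leq2$ is finite, the last term can be absorbed in \eqref{eq:abs1} when $c$ is small. Thus $\norm{D_zg}_2\leq C(|z|+\eps)B$ for all $z$. Averaging in $z$, we also obtain
\begin{equation}\label{eq:abs2}
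\norm{g(\cdot-z)-g^\eps}_2\leq C(|z|+\eps)B .
\end{equation}

Now write $\nabla\rho^\eps(x)=\int\nabla\eta_\eps(z)\big(g(x-z)^2-g^\eps(x)^2\big)\diff z$. We factor the difference of squares and use
\[
|\nabla\eta_\eps(z)|=\eps^{-2}|z|\,\eta_\eps(z),\qquad\int\eta_\eps(z)\big(g(x-z)+g^\eps(x)\big)^2\diff z\leq4\rho^\eps(x).
\]
The Cauchy--Schwarz inequality and \eqref{eq:abs2} give
\[
I(\rho^\eps)\leq4\int_{\Rd}\frac{|z|^2}{\eps^4}\,\eta_\eps(z)\norm{g(\cdot-z)-g^\eps}_2^2\diff z\leq CB^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fisher}]
Let $j$ be a flux, and let $c,C$ be given by Lemma \ref{lem:absorb} for $L=1+\sup_tH(\mu_t)$. Fix $t_0\in[0,T]$. By Lemma \ref{lem:size}, we can choose first $\sigma$ and then $\delta$ such that
\[
H(\mu_{t_0}|\sigma)<\alpha c/4,\qquad m(\delta)\norm{\sigma}_\infty\leq\alpha c/2 .
\]
Put $e_\eps(t)=H(\mu_t^\eps|\sigma)$. Since $H(\mu_{t_0}^\eps)\leq H(\mu_{t_0})$, we have $e_\eps(t_0)<\alpha c/4$ for small $\eps$. The density $\mu^\eps$ is smooth in $x$, is bounded below by a positive constant, and has flux $j^\eps$. So $e_\eps$ is absolutely continuous, and by \eqref{eq:convex},
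\[
|e_\eps'(t)|\leq a(t)\Big(\sqrt{I(\mu_t^\eps)}+\norm{\nabla\log\sigma}_\infty\Big),\qquad a(t)^2=\int\frac{|j_t|^2}{\mu_t}.
\]
Whenever $e_\eps(t)\leq\alpha c/2$, estimate \eqref{eq:small} gives $\norm{|R_\delta|*\mu_t^\eps}_\infty\leq c$, and therefore
\begin{equation}\label{eq:beta}
I(\mu_t^\eps)\leq\beta(t):=C\big(\cD(\mu_t)+\|\nabla K^\delta\|_\infty^2\big).
\end{equation}
The function $a(\sqrt\beta+\norm{\nabla\log\sigma}_\infty)$ is integrable and independent of $\eps$. Choose a relatively open interval around $t_0$ on which its integral is less than $\alpha c/4$. By continuity, $e_\eps$ cannot reach $\alpha c/2$ on this interval, so \eqref{eq:beta} holds there for all small $\eps$. Lower semicontinuity gives $I(\mu_t)\leq\beta(t)$ on the interval. Finitely many such intervals cover $[0,T]$.
\end{proof}

\subsection{Smooth approximation (proof of Theorem \ref{thm:edi})}

\begin{lemma}[Strong convergence and chain rule]\label{lem:chain}
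Let $\mu\in\cX$ have a flux $j$. As $\eps\to0$, we have in $L^2(Q_T)$
\begin{equation}\label{eq:strong}
\frac{j^\eps}{\sqrt{\mu^\eps}}\to\frac j{\sqrt\mu},\qquad
\frac{\nabla\mu^\eps}{\sqrt{\mu^\eps}}\to\frac{\nabla\mu}{\sqrt\mu},\qquad
\sqrt{\mu^\eps}\,K*\nabla\mu^\eps\to\sqrt\mu\,K*\nabla\mu .
\end{equation}
If $\sigma$ is a smooth path of positive probability densities, then $H(\mu_t|\sigma_t)$ and $\cF(\mu_t)$ are absolutely continuous, with
\begin{align}
\frac{\diff}{\diff t}H(\mu_t|\sigma_t)&=\int j\cdot\nabla\log\frac\mu\sigma-\int\mu\,\partial_t\log\sigma,\label{eq:chainH}\\
\frac{\diff}{\diff t}\cF(\mu_t)&=\int j\cdot(\nabla\log\mu+K*\nabla\mu).\label{eq:chainF}
\end{align}
\end{lemma}

\begin{proof}
The functions $(|j|^2/\mu)^\eps$ converge to $|j|^2/\mu$ almost everywhere and in $L^1$. By \eqref{eq:convex} they dominate $|j^\eps|^2/\mu^\eps$. In particular $j^\eps/\sqrt{\mu^\eps}\to j/\sqrt\mu$ almost everywhere, including on $\{\mu=0\}$. The generalised dominated convergence theorem gives the first limit. The second is the same statement with $\nabla\mu$ in place of $j$.

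For the third, fix $t$ with $I(\mu_t)<\infty$. The convergence in $L^2(\Td)$ is clear if $K$ is replaced by $K^\delta$. By \eqref{eq:force} and \eqref{eq:convex}, the contribution of $R_\delta$ is at most $\norm{|R_\delta|*\mu_t}_\infty\sqrt{I(\mu_t)}$, uniformly in $\eps$, and this tends to zero by \eqref{eq:tozero}. The whole term has norm at most $C\sqrt{I(\mu_t)}$, so dominated convergence in time applies.

If $H(\rho)<\infty$, then $H(\rho^\eps)\to H(\rho)$ by Jensen's inequality and lower semicontinuity. Also $\int\rho^\eps K*\rho^\eps=\int\rho\,K^{\sqrt2\eps}*\rho$, so \eqref{eq:tozero} gives
\begin{equation}\label{eq:Fconv}
\cF(\rho^\eps)\to\cF(\rho).
\end{equation}
The integrated forms of \eqref{eq:chainH} and \eqref{eq:chainF} hold for $(\mu^\eps,j^\eps)$, and they pass to the limit by \eqref{eq:strong}.
\end{proof}

\begin{lemma}[Density of smooth paths]\label{lem:dense}
Let $\mu\in\cX$ solve \eqref{eq:control} with control $v$. There are smooth positive solutions $\sigma^n$ of \eqref{eq:control}, with smooth controls $v^n$, such that $\sigma^n\to\mu$ in $\cC$, $\sigma^n_0=\mu_0^{\eps_n}$ for some $\eps_n\to0$, and
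\[
\iint|v^n-b(t,x,\sigma_t^n)|^2\sigma^n\to\iint|v-b(t,x,\mu_t)|^2\mu .
\]
\end{lemma}

\begin{proof}
Let $j=\mu v-\nabla\mu-\mu K*\nabla\mu$. The path $\mu^\eps$ solves \eqref{eq:control} with the control
\begin{equation}\label{eq:veps}
v_\eps=\frac{j^\eps+\nabla\mu^\eps}{\mu^\eps}+K*\nabla\mu^\eps .
\end{equation}
By \eqref{eq:strong}, $\sqrt{\mu^\eps}\,v_\eps\to\sqrt\mu\,v$ in $L^2(Q_T)$. Moreover $\sqrt{\mu^\eps}\to\sqrt\mu$ in $L^2(Q_T)$ and $\mu^\eps\to\mu$ in $\cC$. Since $b$ is uniformly continuous, the costs converge.

It remains to smooth in time for fixed $\eps$. Approximate $j^\eps$ in $L^2(0,T;C^2(\Td))$ by smooth fields $\tilde j$, and put $\sigma_t=\mu_0^\eps-\int_0^t\nabla\cdot\tilde j$. Then $\sigma\to\mu^\eps$ in $C([0,T];C^1(\Td))$, so $\sigma$ is eventually positive. Its control is given by \eqref{eq:veps} with $(\sigma,\tilde j)$ in place of $(\mu^\eps,j^\eps)$. This control is smooth and converges to $v_\eps$ in $L^2(Q_T)$. A diagonal choice finishes the proof.
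\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:edi}]
The terms $\cF(\mu_0)$ and $\cF(\mu_T)$ are finite by \eqref{eq:bounded}. If $\mu\notin\cX$, both sides are infinite, by Lemma \ref{lem:fisher}. If $\mu\in\cX$, then $\psi=\nabla\log\mu+K*\nabla\mu$ belongs to $L^2(Q_T,\mu)$, and the product rule gives $\cD(\mu_t)=\int|\psi|^2\mu$ for almost every $t$. Controls and fluxes are in bijection through $v=j/\mu+\psi$. Expand $\iint|v|^2\mu$, apply \eqref{eq:chainF} to the cross term, and minimise over $j$.
\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{thm:unique}
Let $\sigma$ be a smooth positive solution of \eqref{eq:control} with a smooth control $v$. If $\mu\in\cX$ solves \eqref{eq:control} with the same $v$ and $\mu_0=\sigma_0$, then $\mu=\sigma$.
\end{theorem}

\begin{proof}
Put $e(t)=H(\mu_t|\sigma_t)$, $w=\mu-\sigma$ and $\psi=\nabla\log(\mu/\sigma)$. We insert both equations in \eqref{eq:chainH} and integrate by parts. The control cancels, and
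\begin{equation}\label{eq:relent}
e'=-\int\mu|\psi|^2-\int\mu\,\psi\cdot K*\nabla w .
\end{equation}
Choose $\delta$ with $m(\delta)\norm{\sigma}_{L^\infty(Q_T)}\leq\alpha/4$. As long as $e(t)\leq\alpha/4$, estimate \eqref{eq:small} gives $\norm{|R_\delta|*\mu_t}_\infty\leq1/2$. Since $\nabla w=\mu\psi+w\nabla\log\sigma$,
\[
K*\nabla w=\nabla K^\delta*w+R_\delta*(\mu\psi)+R_\delta*\big((\sqrt\mu+\sqrt\sigma)(\sqrt\mu-\sqrt\sigma)\nabla\log\sigma\big).
\]
The first term is bounded by $C\norm{w}_1$, and we apply \eqref{eq:schur} to the other two. Using $\norm{w}_1^2\leq2e$ and $\norm{\sqrt\mu-\sqrt\sigma}_2^2\leq e$, we obtain
\[
\norm{\sqrt\mu\,K*\nabla w}_2\leq\tfrac12\norm{\sqrt\mu\,\psi}_2+C\sqrt e .
\]
Hence \eqref{eq:relent} gives $e'\leq Ce$ as long as $e\leq\alpha/4$. As $e$ is continuous and $e(0)=0$, Gr\"onwall's lemma shows that $e\equiv0$.
\end{proof}

\section{The Particle System}\label{sec:particles}

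In this section we assume \ref{h1}--\ref{h3}. No constant depends on the derivatives of $K_N$.

\subsection{Preliminaries}

For $x\in(\Td)^N$, we write $\mu^N$ also for its empirical measure, and put
\[
V_i(x)=\frac1N\sum_{j\neq i}K_N(x_i-x_j),\qquad U_N=\frac12\sum_iV_i,\qquad G_N=\frac{e^{-U_N}}{Z_N},\qquad Z_N=\int e^{-U_N}.
\]
Since $K_N$ is even, $\nabla_iU_N=\nabla_iV_i$. Let $\GG_N$ be the law of the system with $b=0$ and initial density $G_N$. This process is stationary and reversible.

\begin{definition}[admissible laws]
A sequence of laws $\QQ_N$ of $(X_t)_{t\leq T}$ is \textup{admissible} if $\norm{\diff\QQ_N/\diff\GG_N}_{L^p(\GG_N)}\leq e^{CN}$ for some $p>1$ and $C>0$. Its \textup{local rate} at $\mu\in\cC$ is
\[
\cL_\QQ(\mu)=-\lim_{r\to0}\limsup_{N\to\infty}\frac1N\log\QQ_N\big(\mu^N\in B_r(\mu)\big).
\]
\end{definition}

By H\"older's inequality, an admissible sequence satisfies, for all events $A$,
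\begin{equation}\label{eq:holder}
\QQ_N(A)\leq e^{CN}\GG_N(A)^{1-1/p}.
\end{equation}

\begin{lemma}[Comparison of laws]\label{lem:adm}
We have $e^{-CN}\leq Z_N\leq e^{CN}$ and $\norm{G_N}_{L^{2\gamma}}\leq e^{CN}$. For any continuous drift $b$ and any initial densities satisfying \ref{h4}\textup{(a)}, the laws of the system are admissible.
\end{lemma}

\begin{proof}
By Jensen's inequality, $e^{sU_N}\leq\frac1N\sum_ie^{sNV_i/2}$. Therefore
\begin{equation}\label{eq:partition}
\int e^{sU_N}\leq\Big(\int e^{sK_N/2}\Big)^{N-1}\leq e^{CN},\qquad-2\gamma\leq s\leq2\lambda .
\end{equation}
Jensen's inequality also gives $\log Z_N\geq-\int U_N\geq-CN$. This proves the first two claims. Next,
\[
\int(f_N/G_N)^p\,G_N=Z_N^{p-1}\int f_N^p\,e^{(p-1)U_N}\leq e^{CN}
\]
for $p>1$ close to $1$, by H\"older's inequality, \ref{h4}(a) and \eqref{eq:partition}. Since $b$ is bounded, the $p$-th moment of its Girsanov factor, conditionally on $X_0$, is at most $e^{CN}$.
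\end{proof}

\subsection{Apriori estimates}

For a vector field $\Xi=(\Xi_1,\dots,\Xi_N)$ on $(\Td)^N$, let
\[
\nabla^*\Xi=\sum_i\big(\Xi_i\cdot\nabla_iV_i-\nabla_i\cdot\Xi_i\big).
\]
Thus $\nabla^*$ is the adjoint of the gradient in $L^2(G_N)$.

\begin{lemma}[Time reversal]\label{lem:reversal}
For smooth $\Xi(t,x)$ and $\phi\in C^\infty([0,T]\times\Td)$,
\begin{align}
\EE_{\GG_N}\exp\int_0^T\big(\nabla^*\Xi-|\Xi|^2\big)(t,X_t)\diff t&\leq1,\label{eq:even}\\
\EE_{\GG_N}\exp N\Big(\ell_\phi(\mu^N)-\int_0^T\pair{\mu_t^N}{|\nabla\phi|^2}\diff t\Big)&\leq1.\label{eq:odd}
\end{align}
Moreover, there are $c,C>0$ and compact sets $\cC_M\subset\cC$, independent of $N$ and of the kernel, such that
\begin{equation}\label{eq:tight}
\GG_N(\mu^N\notin\cC_M)\leq Ce^{-cNM^2},\qquad M\geq1 .
\end{equation}
\end{lemma}

\begin{proof}
In Stratonovich form, $\sqrt2\int\Xi\cdot\diff W=\int\Xi\circ\diff X+\int\nabla^*\Xi\diff t$. The associated exponential martingale gives
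\begin{equation}\label{eq:pm}
\EE_{\GG_N}\exp\Big(\pm\int_0^T\Xi\circ\diff X+\int_0^T(\nabla^*\Xi-|\Xi|^2)\diff t\Big)=1
\end{equation}
with the plus sign. Time reversal preserves $\GG_N$ and changes the sign of the Stratonovich integral, so the identity also holds with the minus sign. The Cauchy--Schwarz inequality applied to these two identities gives \eqref{eq:even}. Next take $\Xi_i=\nabla\phi(t,x_i)$, so that $\int\Xi\circ\diff X=N\ell_\phi(\mu^N)$. Combining the plus sign for $\Xi$ with the minus sign for $-\Xi$ gives \eqref{eq:odd}.

Let $\phi$ be independent of time, with $\norm{\nabla\phi}_\infty\leq1$. Applying \eqref{eq:odd} on $[s,t]$ to multiples of $\phi$, we obtain
\[
\GG_N\big(|\pair{\mu_t^N-\mu_s^N}{\phi}|>a\big)\leq2\exp\Big(-\frac{Na^2}{4(t-s)}\Big).
\]
Take $a=M(t-s)^{1/3}$ and sum over all dyadic subintervals of $[0,T]$. By chaining, the $C^{1/3}$ seminorm of $t\mapsto\pair{\mu_t^N}{\phi}$ is at most $CM$, except with probability at most $Ce^{-cNM^2}$. Let $\phi_1,\phi_2,\dots$ be the nonconstant real trigonometric monomials, normalised as above, and use the threshold $kM$ for $\phi_k$. The resulting set of paths is compact by the Arzel\`a--Ascoli theorem, and \eqref{eq:tight} follows.
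\end{proof}

By \eqref{eq:holder} and \eqref{eq:tight}, $\mu^N$ is exponentially tight under every admissible sequence.

We next compare the potential $V_i$ with a smooth one. Put
\[
V_i^\delta=\frac1N\sum_{j\neq i}K^\delta(x_i-x_j),\qquad S_i=V_i-V_i^\delta,\qquad E_{N,\delta}=\frac1N\sum_i|S_i|\,e^{2|V_i|+2|V_i^\delta|}.
\]
From $|e^s-e^t|\leq|s-t|e^{\max\{s,t\}}$ and $|1-e^s|\leq e^{|s|}$ we get
\begin{equation}\label{eq:Edom}
\frac1N\sum_i\Big(|e^{V_i}-e^{V_i^\delta}|+|e^{2V_i}-e^{2V_i^\delta}|+(1-e^{S_i})^2\Big)\leq4E_{N,\delta}.
\end{equation}

\begin{lemma}[Replacement of the potential]\label{lem:static}
For every $\zeta>0$,
\begin{align}
\lim_{\delta\to0}\limsup_{N\to\infty}\frac1N\log\Leb(E_{N,\delta}>\zeta)&=-\infty,\label{eq:static}\\
\lim_{\delta\to0}\limsup_{N\to\infty}\frac1N\log\GG_N\Big(\int_0^TE_{N,\delta}(X_t)\diff t>\zeta\Big)&=-\infty.\label{eq:dynamic}
\end{align}
\end{lemma}

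\begin{proof}
Let $k=|K_N-K^\delta|$, and put
\[
y_i=\frac1N\sum_{j\neq i}k(x_i-x_j),\qquad Y=\max_i\frac1N\sum_{j\neq i}\big(|K_N|+|K^\delta|\big)(x_i-x_j).
\]
Then $y_i\leq Y$ and $E_{N,\delta}\leq e^{2Y}\frac1N\sum_iy_i\leq e^{3Y}$. Integrating first in the variables $x_j$, $j\neq i$, for each $i$, gives
\begin{equation}\label{eq:Y}
\int e^{2\alpha NY}\leq N\Big(\int e^{2\alpha(|K_N|+|K^\delta|)}\Big)^{N-1}\leq e^{CN},
\end{equation}
uniformly in $\delta$.

On $\{Y\leq M\}$ we use a standard decoupling argument, as in \cite{dlPG}. Let $\Omega$ be a uniformly random subset of $\{1,\dots,N\}$, and let $y_i^\Omega=\frac1N\sum_{j\in\Omega}k(x_i-x_j)$ for $i\notin\Omega$. Then
\[
\sum_iy_i=4\,\EE_\Omega\sum_{i\notin\Omega}y_i^\Omega,
\]
and $y_i^\Omega\leq M$ on $\{Y\leq M\}$. Under Lebesgue measure, given $(x_j)_{j\in\Omega}$, the $y_i^\Omega$ are independent with means at most $\norm{k}_1$. For $s>0$ we have $e^{4sy}\leq1+M^{-1}e^{4sM}y$ on $[0,M]$. Hence Jensen's inequality gives
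\[
\int_{\{Y\leq M\}}e^{s\sum_iy_i}\leq\EE_\Omega\int\prod_{i\notin\Omega}e^{4s\min\{y_i^\Omega,M\}}\leq\big(1+M^{-1}e^{4sM}\norm{k}_1\big)^N .
\]
Together with \eqref{eq:Y}, this yields
\[
\Leb(E_{N,\delta}>\zeta)\leq e^{(C-2\alpha M)N}+e^{-s\zeta e^{-2M}N}\big(1+M^{-1}e^{4sM}\norm{k}_1\big)^N .
\]
By \ref{h3}, $\lim_{\delta\to0}\lim_{N\to\infty}\norm{k}_1=0$. We obtain \eqref{eq:static} by letting $N\to\infty$, $\delta\to0$, $s\to\infty$ and $M\to\infty$, in this order.

Let $\gamma'$ be the conjugate exponent of $2\gamma$. By H\"older's inequality, Lemma \ref{lem:adm} and \eqref{eq:Y}, for large $N$,
\[
\int_{\{E_{N,\delta}>\zeta\}}E_{N,\delta}\,G_N\leq\norm{G_N}_{2\gamma}\norm{e^{3Y}}_{2\gamma'}\Leb(E_{N,\delta}>\zeta)^{\frac1{2\gamma'}}\leq e^{CN}\Leb(E_{N,\delta}>\zeta)^{\frac1{2\gamma'}} .
\]
By stationarity and Markov's inequality, the probability that $\int_0^TE_{N,\delta}\diff t>2T\zeta$ is at most $\zeta^{-1}$ times the left-hand side. This proves \eqref{eq:dynamic}.
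\end{proof}

\subsection{Improved estimates}

We now combine these estimates with the results of Section \ref{sec:pde}.

\begin{lemma}[Regularity of paths of finite rate]\label{lem:energy}
If $\QQ_N$ is admissible and $\cL_\QQ(\mu)<\infty$, then $\mu\in\cX$.
\end{lemma}

\begin{proof}
By \eqref{eq:holder}, $\cL_\GG(\mu)<L$ for some finite $L$. Thus, for each $r>0$,
\begin{equation}\label{eq:io}
\GG_N\big(\mu^N\in B_r(\mu)\big)\geq e^{-LN}\qquad\text{for infinitely many }N.
\end{equation}
We check the three assumptions of Lemma \ref{lem:fisher}.

\underline{Entropy.} By stationarity and Lemma \ref{lem:adm},
\[
\GG_N\big(\mu_t^N\in B_r(\mu_t)\big)\leq e^{CN}\Leb\big(\mu^N\in B_r(\mu_t)\big)^{1/\gamma'}.
\]
Sanov's theorem and \eqref{eq:io} give $H(\mu_t)\leq\gamma'(C+L)$ for every $t$.

\underline{Flux.} The functional in \eqref{eq:odd} is continuous on $\cC$. So \eqref{eq:io} gives $\ell_\phi(\mu)-\iint|\nabla\phi|^2\mu\leq L$ for all $\phi$. The Riesz representation theorem in $L^2(Q_T,\mu)$ provides a flux.

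\underline{Dissipation.} For a smooth vector field $\xi$ on $[0,T]\times\Td$, take $\Xi_i=\xi(t,x_i)e^{V_i}$. The force cancels:
\[
\nabla^*\Xi=-\sum_i(\nabla\cdot\xi)(t,x_i)\,e^{V_i}.
\]
The functional
\[
\Lambda^\delta(\nu)=\int_0^T\big\langle\nu_t,\,-(\nabla\cdot\xi)\,e^{K^\delta*\nu_t}-|\xi|^2e^{2K^\delta*\nu_t}\big\rangle\diff t
\]
is continuous on $\cC$. Since $V_i^\delta=K^\delta*\mu^N(x_i)-K^\delta(0)/N$, estimate \eqref{eq:Edom} gives
\[
\frac1N\int_0^T(\nabla^*\Xi-|\Xi|^2)\diff t\geq\Lambda^\delta(\mu^N)-C_\xi\int_0^TE_{N,\delta}\diff t-\frac{C_{\xi,\delta}}N .
\]
Fix $\zeta>0$. For small $\delta$ and large $N$, the event in \eqref{eq:dynamic} has probability at most $e^{-(L+1)N}$. Comparing \eqref{eq:even} with \eqref{eq:io}, and letting $r\to0$, we find $\Lambda^\delta(\mu)\leq L+C_\xi\zeta$.

Let $V=K*\mu$ and $u=\mu e^V$. By \eqref{eq:bounded} and \eqref{eq:tozero}, $K^\delta*\mu\to V$ boundedly and pointwise. Letting $\delta\to0$ and then $\zeta\to0$, we obtain
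\[
\iint\big(-u\,\nabla\cdot\xi-|\xi|^2ue^V\big)\leq L\qquad\text{for all smooth }\xi .
\]
By the Riesz representation theorem in $L^2(Q_T,ue^V)$, the gradient $\nabla u$ is a function and $\iint e^{-V}|\nabla u|^2/u\leq4L$. This says that $\int_0^T\cD(\mu_t)\diff t\leq4L$.
\end{proof}

For a smooth vector field $\xi$ and $\mu\in\cX$, define
\[
\cR_N=\frac1N\sum_i\int_0^T\xi(t,X_i)\cdot\nabla_iV_i(X_t)\diff t,\qquad\cR(\mu)=\iint\mu\,\xi\cdot K*\nabla\mu .
\]

\begin{lemma}[Replacement of the force]\label{lem:force}
Let $\QQ_N$ be admissible, $\mu\in\cX$ and $\theta>0$. Then
\[
\lim_{r\to0}\limsup_{N\to\infty}\frac1N\log\QQ_N\big(\mu^N\in B_r(\mu),\ |\cR_N-\cR(\mu)|>\theta\big)=-\infty .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:holder} it suffices to treat $\GG_N$. The functionals
\[
\cR^\delta(\nu)=\int_0^T\pair{\nu_t}{\xi\cdot\nabla K^\delta*\nu_t}\diff t,\qquad
\Gamma^\delta(\nu)=\int_0^T\pair{\nu_t}{|\nabla K^\delta*\nu_t|^2}\diff t
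\]
are continuous on $\cC$. Because $\mu\in\cX$, estimates \eqref{eq:force}, \eqref{eq:bounded} and \eqref{eq:tozero} show that
\begin{equation}\label{eq:Gamma}
\Gamma:=\sup_\delta\Gamma^\delta(\mu)<\infty,\qquad\cR^\delta(\mu)\to\cR(\mu)\quad\text{as }\delta\to0 .
\end{equation}
Since $\nabla K^\delta(0)=0$, we have $\nabla_iV_i^\delta=\nabla K^\delta*\mu^N(x_i)$.

Take $\Xi_i=\xi(t,x_i)(1-e^{S_i})$. Using $V_i=S_i+V_i^\delta$, we compute
\begin{equation}\label{eq:decomp}
\nabla^*\Xi=\sum_i\xi\cdot\nabla_iS_i+\sum_i(1-e^{S_i})\big(\xi\cdot\nabla_iV_i^\delta-\nabla\cdot\xi\big),
\end{equation}
where $\xi$ is evaluated at $(t,x_i)$. The time integral of the first sum equals $N(\cR_N-\cR^\delta(\mu^N))$. Consider the event
\[
A=\Big\{\int_0^TE_{N,\delta}\diff t\leq\zeta,\ \ \Gamma^\delta(\mu^N)\leq\Gamma+1\Big\}.
\]
On $A$, the Cauchy--Schwarz inequality, \eqref{eq:Edom} and \eqref{eq:decomp} give
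\[
\Big|\cR_N-\cR^\delta(\mu^N)-\frac1N\int_0^T\nabla^*\Xi\diff t\Big|\leq C\sqrt\zeta,\qquad\int_0^T|\Xi|^2\diff t\leq CN\zeta .
\]
The constant $C$ depends on $\xi$, $T$ and $\Gamma$, but not on $\delta$. Applying \eqref{eq:even} to $\pm\frac{\theta}{4C\zeta}\,\Xi$, we obtain
\[
\GG_N\Big(A\cap\Big\{\Big|\int_0^T\nabla^*\Xi\diff t\Big|>\frac{\theta N}2\Big\}\Big)\leq2\exp\Big(-\frac{\theta^2N}{16C\zeta}\Big).
\]

Now fix $\zeta$ with $C\sqrt\zeta\leq\theta/4$. Choose $\delta$ so that $|\cR^\delta(\mu)-\cR(\mu)|\leq\theta/8$, and so that the event in \eqref{eq:dynamic} has probability at most $e^{-N/\zeta}$ for large $N$. Then choose $r$ so that $\Gamma^\delta\leq\Gamma+1$ and $|\cR^\delta-\cR^\delta(\mu)|\leq\theta/8$ on $B_r(\mu)$. For large $N$, the probability in the statement is at most $e^{-N/\zeta}+2e^{-\theta^2N/(16C\zeta)}$. Since $\zeta$ can be taken arbitrarily small, the lemma follows.
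\end{proof}

\subsection{Upper and lower bounds (proof of Theorems \ref{thm:ldp}--\ref{thm:nocutoff})}

We use the following standard criterion \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}. Suppose that a sequence of laws $P_N$ on a metric space is exponentially tight, and that for every $\mu$,
\[
\lim_{r\to0}\limsup_{N\to\infty}\frac1N\log P_N(B_r(\mu))\leq-\cJ(\mu)\leq\lim_{r\to0}\liminf_{N\to\infty}\frac1N\log P_N(B_r(\mu)).
\]
Then the large deviation principle holds with rate function $\cJ$, and $\cJ$ has compact sublevel sets.

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
Exponential tightness follows from Lemmas \ref{lem:adm} and \ref{lem:reversal}.

\underline{Upper bound.} If $\mu\notin\cX$, then $\cL_\PP(\mu)=\infty$ by Lemma \ref{lem:energy}. Let $\mu\in\cX$, let $\phi$ be smooth, and define $\cR_N$ with $\xi=\nabla\phi$. By It\^o's formula,
\[
\exp N\Big(\ell_\phi(\mu^N)+\cR_N-\int_0^T\big\langle\mu_t^N,\,\Delta\phi+b(t,\cdot,\mu^N_t)\cdot\nabla\phi+|\nabla\phi|^2\big\rangle\diff t\Big)
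\]
has expectation $1$ under $\PP_N$, conditionally on $X_0$. Apart from $\cR_N$, all terms in the bracket are continuous functions of $\mu^N$. Put
\[
\Lambda_\phi(\mu)=\ell_\phi(\mu)-\iint\Big(\Delta\phi+\big(b(t,x,\mu_t)-K*\nabla\mu\big)\cdot\nabla\phi+|\nabla\phi|^2\Big)\mu .
\]
For $\theta>0$ and small $r$, Markov's inequality gives
\[
\PP_N\big(\mu^N\in B_r(\mu),\ |\cR_N-\cR(\mu)|\leq\theta\big)\leq e^{-N(\Lambda_\phi(\mu)-2\theta)}\,\PP_N\big(\mu_0^N\in B_r(\mu_0)\big).
\]
The Riesz representation theorem in $L^2(Q_T,\mu)$ shows that $\sup_\phi\Lambda_\phi(\mu)=\cA(\mu)$. By Lemma \ref{lem:force}, we conclude that
\begin{equation}\label{eq:upper}
\cL_\PP(\mu)\geq\cA(\mu)-\lim_{r\to0}\limsup_{N\to\infty}\frac1N\log\PP_N\big(\mu_0^N\in B_r(\mu_0)\big).
\end{equation}
By \ref{h4}(b), the right-hand side is at least $\cJ(\mu)$. Note that \eqref{eq:upper} holds for any continuous drift and uses only part (a) of \ref{h4}.

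\underline{Lower bound.} Let $\sigma$ be a smooth positive solution of \eqref{eq:control} with smooth control $v$ and $\cJ_0(\sigma_0)<\infty$. By \ref{h4}(b), there are radii $r_N\to0$ such that the events $A_N=\{\mu_0^N\in B_{r_N}(\sigma_0)\}$ satisfy
\begin{equation}\label{eq:AN}
\liminf_{N\to\infty}\frac1N\log\PP_N(A_N)\geq-\cJ_0(\sigma_0).
\end{equation}
Let $\QQ_N$ be the law of the system with $b$ replaced by $v(t,x)$, and with the initial law conditioned on $A_N$. By \eqref{eq:AN}, the conditioned densities satisfy \ref{h4}(a). Hence $\QQ_N$ is admissible and \eqref{eq:upper} applies to it.

Suppose that $\cL_\QQ(\nu)=0$. Then $\nu\in\cX$ and $\nu_0=\sigma_0$. Moreover $\Lambda_\phi(\nu)\leq0$ for all $\phi$, with $v$ in place of $b$. Replacing $\phi$ by small multiples of either sign, we see that $\nu$ solves \eqref{eq:control} with control $v$. So $\nu=\sigma$ by Theorem \ref{thm:unique}. Every other path therefore has a neighbourhood of exponentially small probability. By exponential tightness, $\mu^N\to\sigma$ in $\QQ_N$-probability.

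Girsanov's theorem now gives
\[
\frac1NH\big(\QQ_N\,\big|\,\PP_N(\cdot|A_N)\big)=\frac14\,\EE_{\QQ_N}\int_0^T\big\langle\mu_t^N,|v-b(t,\cdot,\mu_t^N)|^2\big\rangle\diff t\longrightarrow\frac14\iint|v-b(t,x,\sigma_t)|^2\sigma .
\]
For any two laws and any event $A$, we have $\QQ(A)\log(1/\PP(A))\leq H(\QQ|\PP)+\log2$. Together with \eqref{eq:AN}, this shows that for every open set $O\ni\sigma$,
\begin{equation}\label{eq:lower}
\liminf_{N\to\infty}\frac1N\log\PP_N(\mu^N\in O)\geq-\cJ_0(\sigma_0)-\frac14\iint|v-b(t,x,\sigma_t)|^2\sigma .
\end{equation}

Finally, let $\cJ(\mu)<\infty$, and let $v$ be any control for $\mu$. We apply \eqref{eq:lower} with $O=B_r(\mu)$ to the paths $\sigma^n$ of Lemma \ref{lem:dense}. We let $n\to\infty$, using \ref{h4}(c), and then minimise over $v$. This gives the lower bound $-\cJ(\mu)$, and the criterion applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nocutoff}]
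The constants in Lemma \ref{lem:adm} are uniform over the kernels $K^\eps$. For fixed $N$, tightness therefore follows from \eqref{eq:holder} and \eqref{eq:tight} as $M\to\infty$. Given limit points $P_N$, choose $\eps_N\leq1/N$ such that the Prokhorov distance between $P_N^{\eps_N}$ and $P_N$ is less than $e^{-N^2}$. Thus for every Borel set $A$, each of these two laws gives $A$ at most the mass that the other gives to the $e^{-N^2}$-neighbourhood of $A$, plus $e^{-N^2}$. Theorem \ref{thm:ldp} applies to $P_N^{\eps_N}$, and its exponential tightness and bounds on balls transfer to $P_N$.
\end{proof}

\section{Kernels Without Exponential Moments}\label{sec:walls}

The example rests on a classical fact about one-dimensional diffusions: a potential barrier cannot be crossed if its exponential is not integrable. We write $x^1$ for the first coordinate of $x\in\Td$.

\begin{proof}[Proof of Theorem \ref{thm:walls}]
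Let
\[
K(x)=k(x^1),\qquad k(s)=\omega\big(4\dist(s,\tfrac14+\tfr12\mathbb{Z})\big).
\]
This kernel is even, nonnegative and equimeasurable with $\omega$. It has period $1/2$ in $x^1$, so $K*\cos(2\pi x^1)=0$. Hence
\[
\rho_t(x)=1+a_t\cos(2\pi x^1),\qquad a_t=\tfrac12e^{-4\pi^2t},
\]
solves \eqref{eq:pde}. Along this solution, the proportion of pairs lying between the walls is
\[
\iint\mathbf{1}_{\{|x^1-y^1|<1/4\}}\,\rho_t(x)\rho_t(y)\diff x\diff y=\frac12+\frac{a_t^2}{2\pi},
\]
which is strictly decreasing. We show that the particles conserve this proportion.

Choose $c>0$ and $\kappa\in(0,1/8)$ small. We can then find continuous periodic functions $\theta^\pm$ with
\[
\theta^-\leq\mathbf{1}_{\{|s|<1/4-\kappa\}},\qquad\theta^+\geq\mathbf{1}_{\{|s|<1/4+\kappa\}}\qquad\text{on }[-\tfrac12,\tfrac12],
\]
such that $\rho$ belongs to the open set
\[
O=\Big\{\mu\in\cC:\ \iint\theta^-(x^1-y^1)\diff\mu_0\diff\mu_0-\iint\theta^+(x^1-y^1)\diff\mu_T\diff\mu_T>2c\Big\}.
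\]

Fix $N$. Let $\chi$ be a smooth function with values in $[0,1]$, supported in $(\frac14-\kappa,\frac14+\kappa)$ and equal to $1$ near $\frac14$. Since $\omega$ is nonincreasing and $\int e^{\omega/N}=\infty$, Fatou's lemma gives
\[
n_\eps:=\int_0^{1/2}\chi\,e^{k^\eps/N}\longrightarrow\infty\qquad\text{as }\eps\to0 .
\]
Let $\theta_\eps$ be the even periodic function with $\theta_\eps(0)=1$ and $\theta_\eps'=-\chi e^{k^\eps/N}/n_\eps$ on $[0,\frac12]$. It is smooth, and
\[
\theta^-\leq\theta_\eps\leq\theta^+,\qquad\int_{\mathbb{T}}|\theta_\eps'|^2e^{-k^\eps/N}\leq\frac2{n_\eps}.
\]
Put $\Theta(x)=N^{-2}\sum_{i\neq j}\theta_\eps(x_i^1-x_j^1)$. If $N>1/c$, then $\mu^N\in O$ implies $\Theta(X_0)-\Theta(X_T)>c$.

Let $U=\frac1N\sum_{i<j}K^\eps(x_i-x_j)$. All its terms are nonnegative, so $e^{-U}\leq e^{-k^\eps(x_i^1-x_j^1)/N}$ for each pair $i\neq j$. Consequently $\int|\nabla\Theta|^2e^{-U}\leq C/n_\eps$. The dynamics is symmetric in $L^2(e^{-U})$, with Dirichlet form $\int|\nabla\Theta|^2e^{-U}$. The spectral theorem and $1-e^{-s}\leq s$ give
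\[
\int\EE_x|\Theta(X_T)-\Theta(x)|^2\,e^{-U(x)}\diff x\leq2T\int|\nabla\Theta|^2e^{-U}\leq\frac{CT}{n_\eps}.
\]
The initial density is at most $2^N$, and $\int U\leq N\norm{K}_1$. Separating the cases $U(X_0)>L$ and $U(X_0)\leq L$, we obtain
\[
P_N^\eps(O)\leq2^N\Big(\frac{N\norm{K}_1}L+\frac{CTe^L}{c^2n_\eps}\Big).
\]
Let $\eps\to0$ and then $L\to\infty$.
\end{proof}

For instance, one may take $\omega(s)=|\log s|^{1+\beta}$ with any $\beta>0$. We end with three questions that our arguments leave open.
\begin{enumerate}
\item Does Theorem \ref{thm:ldp} hold for deterministic initial configurations, or on the whole space? Our proof uses the comparison with the stationary process from time zero.
\item Does it extend to the empirical measure of the trajectories, as in \cite{HHMT}?
\item Which equation describes the particles in the setting of Theorem \ref{thm:walls}?
\end{enumerate}

\appendix
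\section{Equilibrium initial data}\label{app:gibbs}

For a kernel that does not depend on $N$, results of the following type are in \cite{Berman,LiuWu}. We include a proof in our setting. We put $\cF(\rho)=+\infty$ when $H(\rho)=\infty$.

\begin{lemma}
Under \ref{h1}--\ref{h3}, the densities $f_N=G_N$ satisfy \ref{h4} with $\cJ_0=\cF-\min\cF$.
\end{lemma}

\begin{proof}
Part (a) is contained in Lemma \ref{lem:adm}, and part (c) is \eqref{eq:Fconv}. For part (b), put
\[
\pi_N(A)=\int_{\{\mu^N\in A\}}e^{-U_N}\diff x .
\]
We claim that for every $\rho\in\cP$, the upper and lower limits of $\frac1N\log\pi_N(B_r(\rho))$ as $N\to\infty$ both tend to $-\cF(\rho)$ as $r\to0$.

If $H(\rho)=\infty$, this follows from H\"older's inequality, \eqref{eq:partition} and Sanov's theorem. Suppose that $H(\rho)<\infty$, and fix $\zeta>0$. On $\{E_{N,\delta}\leq\zeta\}$,
\[
\Big|\frac{U_N}N-\frac12\pair{\mu^N}{K^\delta*\mu^N}\Big|\leq\zeta+\frac{C_\delta}N .
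\]
By \eqref{eq:static} and H\"older's inequality, the complement has mass at most $e^{-LN}$ for both $\diff x$ and $e^{-U_N}\diff x$, where $L$ is as large as we wish if $\delta$ is small and $N$ is large. Sanov's theorem then shows that both limits are within $\zeta$ of $-H(\rho)-\frac12\pair{\rho}{K^\delta*\rho}$ for all small $\delta$. We let $\delta\to0$, using \eqref{eq:tozero}, and then $\zeta\to0$. This proves the claim.

The claim implies that $\cF$ is lower semicontinuous. Since $\cP$ is compact, a finite covering gives $\frac1N\log Z_N\to-\min\cF$. The criterion of Section \ref{sec:particles} now applies to $\pi_N/Z_N$.
\end{proof}

\end{document}
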